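\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\MH}{\operatorname{MH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\seq}{\simeq_{s}}

\title{Magnitude homotopy type versus magnitude homology of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the magnitude homotopy type of a graph with its magnitude homology, at all lengths simultaneously.

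We first prove that the homotopy type is a strictly stronger invariant. Any two connected finite complexes with isomorphic homology give rise to two finite graphs which have the same magnitude homology in every bidegree, and whose magnitude homotopy types retain the stable difference between the complexes.

We then prove that the additional information is governed by the diameter $D$. At a prime $p$ with $D\leq 2p-3$, the magnitude homotopy type of every length is stably a wedge of Moore spaces. This fails for each $D\geq 2p-1$. If $p\geq 3D/2$, the splitting holds without suspension. At every prime, the rank of the $n$-th Morava $K$-theory agrees with that of mod $p$ magnitude homology for all graphs of diameter $D$ if and only if $D<2p^n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Magnitude is a numerical invariant of metric spaces due to Leinster \cite{Lei}. It is the graded Euler characteristic of the magnitude homology $\MH^\ell_k(X)$ of Hepworth-Willerton \cite{HW} and Leinster-Shulman \cite{LS}. The homology is known to be stronger than the magnitude. Gu \cite{Gu} found graphs with equal magnitude and different magnitude homology, and the homology of a graph may have torsion \cite{KY, SaSu}.

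There is a third level. For each length $\ell$, magnitude homology is the reduced homology of a pointed CW complex $\calM^\ell(X)$. This space appears in \cite{HW, BK}, and a variant appears in \cite{AI}. Tajima-Yoshinaga \cite{TY} constructed it from the causal order on the spacetime $X\times\R$, named it the \emph{magnitude homotopy type}, and introduced the notion of magnitude homotopy equivalence.

The purpose of this paper is to determine how much is gained by passing from the homology to the homotopy type. For Khovanov homology, the corresponding refinement \cite{LiSa} was shown to be strict by Seed \cite{Seed}. For magnitude, it was observed in \cite[Remark 4.26]{TY} that two metric spaces can have the same homology and different homotopy types at one fixed length. That construction gives no control over the other lengths. In the opposite direction, the homotopy type is a wedge of spheres for pawful graphs \cite{TY0}, and more generally for diagonal graphs, of which many families are now known \cite{MNST}. Complete computations of the homology are available for some further classes, such as tope graphs \cite{Koi}. To our knowledge, no two graphs with the same magnitude homology have been separated by their homotopy types, and no general condition was known under which such a separation is impossible.

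Our results are as follows. Here $p$ is a prime, and graphs are finite and connected.
\begin{itemize}
\item
There are graphs with isomorphic magnitude homology in all bidegrees which are not magnitude homotopy equivalent. Any two connected finite complexes with the same homology and different $p$-complete stable types produce such a pair (Theorem \ref{thm:separate}).
\item
The proof rests on a formula for the stable magnitude homotopy type, at every length, of a graph $G(P)$ attached to an arbitrary graded poset $P$ (Theorem \ref{thm:formula}).
\item
For a graph $G$ of diameter $D\leq 2p-3$, the $p$-local stable type of $\calM^\ell(G)$ is a wedge of Moore spectra for every $\ell$. It is therefore determined by magnitude homology (Corollary \ref{cor:moore}). This is false for each $D\geq 2p-1$ (Theorem \ref{thm:threshold}).
\item
If $p\geq 3D/2$, the space itself splits $p$-locally into Moore spaces (Theorem \ref{thm:unstable}).
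\item
The Milnor operation $Q_n$ vanishes on the mod $p$ magnitude homology of all graphs of diameter $D$ if and only if $D<2p^n$. The same inequality decides whether Morava $K$-theory $K(n)$ always has the rank of mod $p$ homology (Theorem \ref{thm:threshold}).
\item
Every finite complex with cells in $D\geq2$ consecutive dimensions is, after suspension, a wedge summand of a magnitude homotopy type of a graph of diameter $D$ (Theorem \ref{thm:realize}).
\end{itemize}

The essential point in the splitting results is that they are uniform in $\ell$. The cells of $\calM^\ell(G)$ have dimensions ranging from $\ell/D$ to $\ell$, so a dimension count would only apply to primes growing with $\ell$. We instead build the space by letting time run. At each moment, the past acts on the future through a slab of spacetime of thickness $D$, and diagrams on such a slab have bounded homological dimension. We show that a certain filtration of these diagrams survives each step of time.

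Several ingredients come from earlier work. The description of $\calM^\ell$ as a bar construction is the space level form of the description of magnitude homology as a derived functor by Asao-Ivanov \cite{AIv}. Hasse diagrams and decompositions according to turning points were introduced into the subject by Kaneta-Yoshinaga \cite{KY}. The principle that a gap in homotopy groups, when it is long compared with a global dimension, reduces topology to algebra goes back to Bousfield \cite{Bou} and Franke \cite{Fr}; see also \cite{Pat}.

The paper is organized as follows. In \S\ref{sec:pre}, we recall the magnitude homotopy type and set up modules over the light-like relation. In \S\ref{sec:poset}, we compute the magnitude homotopy type of $G(P)$ and construct the pairs of graphs. In \S\ref{sec:split}, we prove the splitting theorems, which hold for all finite metric spaces. In \S\ref{sec:sharp}, we construct graphs of prescribed diameter and obtain the thresholds.

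\section{Preliminaries}
\label{sec:pre}

\subsection{Magnitude homotopy type}

Let $X$ be a finite metric space, $a,b\in X$ and $\ell\geq0$. A graph is regarded as a metric space by the shortest path distance. The pointed CW complex $\calM^\ell(X;a,b)$ has one $k$-simplex for each sequence $(x_0,\dots,x_k)$ with
\[
x_0=a,\quad x_k=b,\quad x_{i-1}\neq x_i,\quad \sum_{i=1}^k d(x_{i-1},x_i)=\ell .
\]
The face omitting $x_i$ is the sequence so obtained if that sequence still has length $\ell$. Otherwise the face is collapsed to the base point. We put $\calM^\ell(X)=\bigvee_{a,b}\calM^\ell(X;a,b)$. Then
\[
\widetilde H_k(\calM^\ell(X;a,b))\cong\MH^\ell_k(X;a,b),\qquad
\widetilde H_k(\calM^\ell(X))\cong\MH^\ell_k(X)
\]
by \cite[Theorem 4.7]{TY}. For $\ell>0$, the space $\calM^\ell(X;a,b)$ is homotopy equivalent either to a circle or to the double suspension of a finite pointed complex \cite[Theorem 4.21]{TY}. Spaces $X$ and $Y$ are \emph{magnitude homotopy equivalent} if $\calM^\ell(X)\simeq\calM^\ell(Y)$ for all $\ell$.

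We write $\seq$ for stable equivalence and $*$ for the join. For an unpointed complex $K$, the suspension is unreduced, with $\Sigma\emptyset=S^0$. The following computation also underlies \cite[Theorems 4.21, 4.33]{TY}.

\begin{lemma}
\label{lem:join}
Let $K_1,\dots,K_s$ ($s\geq1$) be finite simplicial complexes, possibly empty, and let $J=K_1*\dots*K_s$. Then
\[
(\Delta^s*J)/(\partial\Delta^s*J)\simeq\bigwedge_{i=1}^s\Sigma^2K_i .
\]
Let $K_i'\subset K_i$ be nonempty subcomplexes. If we also collapse each simplex whose $K_i$-component lies in $K_i'$ for some $i$, we obtain $\bigwedge_i\Sigma^2(K_i/K_i')$.
\end{lemma}

\begin{proof}
The complex $\Delta^s*J$ is a cone on $S^{s-1}*J$, so the quotient is $\Sigma^{s+1}J$. Moreover $\Sigma J\simeq\bigwedge_i\Sigma K_i$. Both identifications are natural for inclusions, which gives the second assertion.
\end{proof}

\subsection{Light-like sets and their modules}

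\begin{definition}
A \emph{light-like set} is a set $\Lambda$ with a \emph{level} function $\nu:\Lambda\to\Z_{\geq0}$ and a relation $\prec$ satisfying the following.
\begin{itemize}
\item If $u\prec v$, then $\nu(u)<\nu(v)$.
\item If $u\prec v\prec w\prec z$ and $u\prec z$, then $u\prec w$ and $v\prec z$.
\end{itemize}
\end{definition}

The relation need not be transitive. We regard $\Lambda$ as a category enriched in pointed sets. Namely, $\Lambda(u,v)=S^0$ if $u=v$ or $u\prec v$, and $\Lambda(u,v)$ is a point otherwise. The composite along $u\prec v\prec w$ is nonzero exactly when $u\prec w$. The second condition makes composition associative.

\begin{example}
\label{ex:spacetime}
Suppose that the nonzero distances of $X$ lie in $[1,D]$, where $D$ is an integer. Put
\[
\Lambda_X=X\times[0,\infty),\qquad \nu(x,t)=\lfloor t\rfloor,\qquad
(x,t)\prec(y,s)\iff s-t=d(x,y)>0 .
\]
Then $u\prec v$ implies $1\leq\nu(v)-\nu(u)\leq D$. For a graph, we take $D$ to be the diameter and use only integer times.
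\end{example}

A \emph{$\Lambda$-module} is a pointed functor from $\Lambda$ to spectra, or to left modules over an associative (that is, $E_1$) ring spectrum $R$. We use the standard stable homotopy theory of modules over a spectral category \cite{SS}, in which equivalences and cofibers are objectwise. Functors to pointed sets are regarded as modules through their suspension spectra.

Let $F_u=\Lambda(u,-)$ be the free module, so that $[F_u\wedge V,C]=[V,C(u)]$. Let $L_u$ be the module with value $S^0$ at $u$ and zero elsewhere, and let $L^u$ be the contravariant module with the same values. For $C$ covariant and $T$ contravariant, $C\otimes_\Lambda T$ denotes the realization of the two-sided bar construction
\[
[k]\longmapsto\bigvee_{u_0,\dots,u_k}C(u_0)\wedge\Lambda(u_0,u_1)\wedge\dots\wedge\Lambda(u_{k-1},u_k)\wedge T(u_k).
\]
It is exact in each variable, and $F_u\otimes_\Lambda T\simeq T(u)$.

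Put $\calM_\Lambda(u,v)=L_u\otimes_\Lambda L^v$. This is a pointed CW complex with one $k$-simplex for each chain $u=u_0\prec\dots\prec u_k=v$. In particular, its dimension is at most $\nu(v)-\nu(u)$. Comparing simplices and their faces, we have
\begin{equation}
\label{eq:bar}
\calM^\ell(X;a,b)=\calM_{\Lambda_X}((a,0),(b,\ell)).
\end{equation}

\section{Graphs associated with posets}
\label{sec:poset}

\subsection{Construction}

Let $P$ be a finite poset with a rank function $\rho:P\to\{0,\dots,r\}$, by which we mean that $\rho(y)=\rho(x)+1$ whenever $y$ covers $x$.

\begin{definition}
The graph $G(P)$ is obtained from the Hasse diagram of $P$ by adding a path $I_r$ with vertices $h_0,\dots,h_r$, and joining each $x\in P$ to $h_{\rho(x)}$. We call $I_r$ the \emph{spine}.
\end{definition}

An edge of the Hasse diagram or of the spine changes the rank by one, and the remaining edges do not change it. Hence, for $x,y\in P$,
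\begin{equation}
\label{eq:dist}
\begin{split}
d(h_i,h_j)&=|i-j|,\qquad d(x,h_j)=|\rho(x)-j|+1,\\
d(x,y)&=
\begin{cases}
|\rho(x)-\rho(y)|,&\text{if $x\leq y$ or $y\leq x$},\\
|\rho(x)-\rho(y)|+2,&\text{otherwise}.
\end{cases}
\end{split}
\end{equation}
Furthermore, the geodesics between comparable elements are the monotone paths in $P$.

\begin{definition}
A \emph{zigzag} in $P$ is a sequence $(z_0,\dots,z_s)$, $s\geq0$, such that $z_0<z_1>z_2<\cdots$ or $z_0>z_1<z_2>\cdots$. Its length is $\sum_i|\rho(z_i)-\rho(z_{i-1})|$. Let $\Delta(z,z')$ be the order complex of the open interval between comparable elements $z,z'$. Define
\begin{equation}
\label{eq:zigzag}
\calW^m(P;a,b)=\bigvee_{(z_0,\dots,z_s)}\ \bigwedge_{i=1}^s\Sigma^2\Delta(z_{i-1},z_i),
\end{equation}
where the wedge runs over the zigzags of length $m$ from $a$ to $b$, and the empty smash product is $S^0$. Put $\calW^m(P)=\bigvee_{a,b\in P}\calW^m(P;a,b)$.
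\end{definition}

\subsection{Zigzag decomposition}

\begin{theorem}
\label{thm:formula}
For every integer $\ell\geq0$,
\[
\calM^\ell(G(P))\seq\calM^\ell(I_r)\vee\calW^\ell(P)\vee
\bigvee_{q=1}^{\ell}\bigl(\Sigma^q\calW^{\ell-q}(P)\bigr)^{\vee2}.
\]
\end{theorem}

Write $G=G(P)$. We treat separately the sequences starting in $P$ and those starting on the spine. For $x\in P$ and $q\geq0$, put $e(x,q)=x$ if $q$ is even, and $e(x,q)=h_{\rho(x)}$ if $q$ is odd.

\begin{lemma}
\label{lem:startP}
For $a\in P$ and $b\in G$,
\[
\calM^\ell(G;a,b)\seq\bigvee_{\substack{x\in P,\ 0\leq q\leq\ell\\ e(x,q)=b}}\Sigma^q\calW^{\ell-q}(P;a,x).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda_G$. Let $\Gamma=P\times\Z_{\geq0}$ be the light-like set in which $(x,t)\prec(y,s)$ means that $x,y$ are distinct and comparable, and $s-t=|\rho(x)-\rho(y)|$.

A chain in $\Gamma$ is determined by its zigzag of end points and turning points, together with a chain in each intervening open interval. A face omitting a turning point is collapsed, and the other faces which are not collapsed have the same zigzag. Thus Lemma \ref{lem:join} gives
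\begin{equation}
\label{eq:gamma}
\calM_\Gamma((a,0),(x,m))\simeq\calW^m(P;a,x).
\end{equation}

Geodesics between comparable elements are monotone. Therefore a $\Gamma$-module becomes a $\Lambda$-module when we assign zero to the objects and morphisms outside $\Gamma$. For $u\in\Gamma$, let $C_u$ be the $\Lambda$-module obtained in this way from $\Gamma(u,-)$. Put $o=(a,0)$ and $v=(b,\ell)$. By associativity of the bar construction,
\begin{equation}
\label{eq:change}
L_o\otimes_\Lambda L^v\simeq L_o\otimes_\Gamma T,
\qquad\text{where } T(u)=C_u\otimes_\Lambda L^v .
\end{equation}

We compute the values of $T$. For $u=(x,t)$, put $u_q=(e(x,q),t+q)$. Let $U_u$ be the kernel of $F_u\to C_u$. It consists of the points $(y,t+d(x,y))$ for which $y$ lies on the spine or is incomparable with $x$. By \eqref{eq:dist}, these are exactly the $y$ satisfying $d(x,y)=1+d(h_{\rho(x)},y)$. Hence $U_u$ is the image of $F_{u_1}\to F_u$.

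The kernel of $F_{u_1}\to F_u$ consists of the $y\in P$ comparable with $x$, including $x$ itself. For these $y$, we have $d(h_{\rho(x)},y)=1+d(x,y)$, so this kernel is isomorphic to $C_{u_2}$. We obtain cofiber sequences
\[
U_u\to F_u\to C_u,\qquad C_{u_2}\to F_{u_1}\to U_u .
\]
Note that $C_{u_q}\otimes_\Lambda L^v=0$ for even $q>\ell-t$. Iterating the two sequences therefore gives a finite filtration of $T(u)$ with quotients $\Sigma^qF_{u_q}\otimes_\Lambda L^v$. Such a quotient is $S^q$ if $u_q=v$, and is zero otherwise. Consequently
\[
T(x,\ell-q)\simeq S^q\quad\text{if } e(x,q)=b,
\]
and all other values of $T$ vanish.

Next we show that the contravariant $\Gamma$-module $T$ splits. Let $T_q$ be its submodule consisting of the levels $\leq\ell-q$. Then $T_0\simeq T$ and $T_{\ell+1}=0$. The quotient $T_q/T_{q+1}$ is the sum of the modules $\Sigma^qL^w$, where $w=(x,\ell-q)$ and $e(x,q)=b$. If $w'$ has level $\ell-q'$ with $q'>q$, then the tensor-Hom adjunction gives
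\[
[\Sigma^qL^w,\Sigma^{q'+1}L^{w'}]\cong[\calM_\Gamma(w',w),S^{q'-q+1}],
\]
where the right-hand side denotes stable maps. This group is zero, because $\dim\calM_\Gamma(w',w)\leq q'-q$. By descending induction on $q$, all the boundary maps $T_q/T_{q+1}\to\Sigma T_{q+1}$ are null, and $T$ is the sum of the modules $\Sigma^qL^w$. The lemma now follows from \eqref{eq:bar}, \eqref{eq:gamma} and \eqref{eq:change}.
\end{proof}

The proof of the next lemma is a version of the projecting matching of \cite[\S5.2]{TY}.

\begin{lemma}
\label{lem:startspine}
For $0\leq i\leq r$ and $b\in G$,
\[
\calM^\ell(G;h_i,b)\seq\calM^\ell(I_r;h_i,b)\vee\bigvee_{y\in P,\ \rho(y)=i}\Sigma\calM^{\ell-1}(G;y,b).
\]
The first term is omitted if $b\in P$, and the second if $\ell=0$.
\end{lemma}

\begin{proof}
No point of $P$ lies on a geodesic between two points of the spine. Hence the sequences contained in $I_r$ form a wedge summand, and the sequences meeting $P$ form the complementary summand $M$.

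Let $Y\subset M$ be the subcomplex of sequences which first reach $P$ at a time $\geq2$. The remaining sequences begin with $(h_i,y)$, where $\rho(y)=i$. So $M/Y$ is the second term in the statement, and it suffices to prove that $Y$ is acyclic.

Call the part of a sequence starting at its first point $y\in P$ the tail. Filter the reduced cellular chain complex of $Y$ by the number of points in the tail. The associated graded complex is a sum of complexes $C$, one for each tail, whose differential removes only points preceding the tail.

Let $C'\subset C$ be spanned by the sequences in which the predecessor of $y$ is not $h_{\rho(y)}$. This is a subcomplex, because $h_{\rho(y)}$ is adjacent to $y$, so that no point lies between them. In each remaining sequence, $h_{\rho(y)}$ is not the initial point, since $y$ occurs at a time $\geq 2$. By \eqref{eq:dist}, its removal preserves the length, and this removal is a bijection onto the basis of $C'$. Thus $C$ is the mapping cone of an isomorphism, and is acyclic.
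\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Each pair $(x,q)$ determines one vertex $b=e(x,q)$. By Lemma \ref{lem:startP}, the sequences starting in $P$ contribute $\bigvee_{q=0}^\ell\Sigma^q\calW^{\ell-q}(P)$. By Lemma \ref{lem:startspine} and the same formula for $\ell-1$, those starting on the spine contribute $\calM^\ell(I_r)\vee\bigvee_{q=1}^\ell\Sigma^q\calW^{\ell-q}(P)$.
\end{proof}

\begin{example}
Let $P$ be a chain with two elements. Then $G(P)$ is the $4$-cycle, and $\calW^m(P)=S^m\vee S^m=\calM^m(I_1)$ for all $m\geq0$. Theorem \ref{thm:formula} gives a wedge of $4(\ell+1)$ spheres of dimension $\ell$, in agreement with the K\"unneth formula of \cite{HW}.
\end{example}

\subsection{Graphs with the same magnitude homology}

\begin{theorem}
\label{thm:separate}
Let $Z_1,Z_2$ be connected finite CW complexes of dimension at most $n$ ($n\geq1$) with isomorphic integral homology groups. Then there are graphs $G_1,G_2$ of diameter $n+4$ with the following properties.
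\begin{itemize}
\item[$(1)$] $\MH^\ell_k(G_1)\cong\MH^\ell_k(G_2)$ for all $k$ and $\ell$.
\item[$(2)$] There is a finite complex $V$ such that, for $i=1,2$,
\[
\calM^{n+3}(G_i)\seq V\vee(\Sigma^2Z_i\vee\Sigma^3Z_i)^{\vee2}.
\]
\item[$(3)$] If the $p$-completed suspension spectra of $Z_1$ and $Z_2$ are not equivalent for some prime $p$, then $G_1$ and $G_2$ are not magnitude homotopy equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $Z_1$ and $Z_2$ are simplicial complexes \cite[Theorem 2C.5]{Hat}. We may also assume that they are pure of dimension $n$, by enlarging each smaller maximal simplex with new vertices.

Let $C_m$ be the $m$-gon. We use the two double covers $C_3\sqcup C_3$ and $C_6$ of $C_3$, the standard pair of graphs that colour refinement fails to distinguish. Define regular cell complexes
\[
\begin{split}
K_1&=\bigl(Z_1\times(C_3\sqcup C_3)\bigr)\sqcup(Z_2\times C_6),\\
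K_2&=(Z_1\times C_6)\sqcup\bigl(Z_2\times(C_3\sqcup C_3)\bigr).
\end{split}
\]
Both are double covers of $K_0=(Z_1\sqcup Z_2)\times C_3$. Since $Z\times S^1\seq Z\vee\Sigma Z\vee S^1$, there is a complex $V_0$ such that
\begin{equation}
\label{eq:Ki}
K_i\seq V_0\vee Z_i\vee\Sigma Z_i\qquad(i=1,2).
\end{equation}
In particular, $K_1$ and $K_2$ have isomorphic homology.

For $i=0,1,2$, let $P_i$ be the face poset of $K_i$ with a minimum $\hat0$ and a maximum $\hat1$ adjoined. It is graded, with top rank $r=n+3$. Put $G_i=G(P_i)$ for $i=1,2$. By \eqref{eq:dist}, the diameter of $G_i$ is $r+1$.

The covering $K_i\to K_0$ maps the poset of faces of any cell isomorphically onto the poset of faces of its image, and likewise for cofaces. This has two consequences. First, a zigzag in $P_0$ has exactly $2^c$ lifts to $P_i$, where $c$ is the number of maximal blocks of consecutive entries different from $\hat0,\hat1$. Second, every open interval of $P_i$ other than $(\hat0,\hat1)$ is isomorphic to its image.

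Hence there is a length preserving bijection between the zigzags of $P_1$ and those of $P_2$, under which the summands of \eqref{eq:zigzag} agree, except that each factor $\Sigma^2K_1$ is replaced with $\Sigma^2K_2$. By the K\"unneth theorem, $\calW^m(P_1)$ and $\calW^m(P_2)$ have isomorphic homology for all $m$. Theorem \ref{thm:formula} now gives $(1)$.

A step between $\hat0$ and $\hat1$ has length $r$. So the only zigzags of length $\leq r$ which contain such a step are $(\hat0,\hat1)$ and $(\hat1,\hat0)$. Theorem \ref{thm:formula} and \eqref{eq:Ki} give $(2)$.

Finally, $p$-completed finite spectra have the Krull-Schmidt property, because idempotents split and the endomorphism rings are module-finite over $\Z_p$. Suppose $\calM^r(G_1)\simeq\calM^r(G_2)$. Then $(2)$ gives
\[
2\Sigma^2(1+\Sigma)\bigl([Z_1]-[Z_2]\bigr)=0
\]
in the free abelian group on the indecomposable objects. The operator $\Sigma$ permutes the basis with infinite orbits, so $[Z_1]=[Z_2]$. This proves $(3)$.
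\end{proof}

\begin{example}
\label{ex:CP}
Take $Z_1=\mathbb{CP}^p$ and $Z_2=S^2\vee S^4\vee\dots\vee S^{2p}$. We obtain graphs of diameter $2p+4$ with the same magnitude homology, on which the Steenrod operation $\mathcal P^1$ (or $Sq^2$, if $p=2$) has different ranks at length $2p+3$. For $p=2$, these graphs have diameter $8$.
\end{example}

\section{Diameter and splitting}
\label{sec:split}

\subsection{Pure modules}

We fix a connective associative ring spectrum $R$ and an integer $N\geq1$ such that
\begin{equation}
\label{eq:gap}
\Bbbk=\pi_0R\ \text{ is a principal ideal domain},\qquad \pi_jR=0\ \text{ for }0<j<N .
\end{equation}
Put $g=0$ if $\Bbbk$ is a field, and $g=1$ otherwise.

In this section, $\Lambda$-modules take values in $R$-modules and are bounded below. The \emph{homology} of a module $C$ is
\[
H_j(C)=\pi_j(H\Bbbk\wedge_RC).
\]
It is a $\Bbbk\Lambda$-module, that is, a pointed functor from $\Lambda$ to ordinary $\Bbbk$-modules. By the Hurewicz theorem, the lowest nonzero homotopy and homology of each $C(u)$ agree.

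\begin{definition}
A module $Y$ is \emph{pure of degree $n$} if $H_j(Y)=0$ for $j\neq n$.
\end{definition}

\begin{lemma}
\label{lem:vanish}
Suppose that $\Lambda$ is contained in $D$ consecutive levels, and put $c=D-1+g$.
\begin{itemize}
\item[$(1)$] Every $\Bbbk\Lambda$-module has projective dimension at most $c$.
\item[$(2)$] If $Y$ is pure of degree $n$ and $\pi_jE=0$ for $j\leq n+c$, then $[Y,E]=0$.
\end{itemize}
\end{lemma}

\begin{proof}
$(1)$ We show that a module $A$ supported in the highest $i$ levels has projective dimension at most $i-1+g$. Filtering by levels, we may assume that $A$ is concentrated in one level. Then $A$ is a quotient of $\bigoplus_u\Bbbk F_u\otimes_\Bbbk A(u)$, which has projective dimension at most $g$. The kernel is supported in the highest $i-1$ levels, so the claim follows by induction.

$(2)$ The layers of the Postnikov tower of $E$ are the Eilenberg-MacLane modules $\Sigma^j\pi_jE$ with $j>n+c$. By change of rings,
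\[
\pi_i\operatorname{Map}(Y,\Sigma^j\pi_jE)\cong\Ext^{j-n-i}_{\Bbbk\Lambda}(H_nY,\pi_jE).
\]
By $(1)$, these mapping spaces are connected, and their connectivity tends to infinity with $j$. Hence $\operatorname{Map}(Y,E)$ is connected.
\end{proof}

\begin{lemma}
\label{lem:lift}
In the situation of Lemma \ref{lem:vanish}, assume that $c\leq N$.
\begin{itemize}
\item[$(1)$] If $Y,Y'$ are pure of degree $n$, then every homomorphism $H_nY\to H_nY'$ is induced by a map $Y\to Y'$.
\item[$(2)$] Every $\Bbbk\Lambda$-module is the homology of a pure module of degree $n$.
\end{itemize}
\end{lemma}

\begin{proof}
$(1)$ Let $J$ be the fiber of $R\to H\Bbbk$. There is a cofiber sequence
\[
Y'\to\Sigma^nH_nY'\to\Sigma J\wedge_RY' .
\]
By \eqref{eq:gap}, the last term has no homotopy in degrees $\leq n+N$. The given homomorphism defines a map $Y\to\Sigma^nH_nY'$, and this map lifts to $Y'$ by Lemma \ref{lem:vanish} $(2)$.

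$(2)$ Every module has a free resolution of finite length, by Lemma \ref{lem:vanish} $(1)$ and the Eilenberg swindle. We use induction on that length. Free modules are realized by sums of the modules $\Sigma^nR\wedge F_u$. Given an exact sequence $0\to A'\to A''\to A\to0$ in which $A'$ and $A''$ are realized, we realize $A'\to A''$ by $(1)$ and take the cofiber.
\end{proof}

\subsection{Time evolution}

Let $X$, $D$ and $\Lambda=\Lambda_X$ be as in Example \ref{ex:spacetime}. Denote by $\Lambda_t\subset\Lambda$ the slab consisting of the levels $t,t+1,\dots,t+D-1$. No morphism between objects of $\Lambda_t$ factors through an object outside $\Lambda_t$. A module supported in $\Lambda_t$ is equivalent to the extension by zero of its restriction, as one sees by removing the lower levels and dividing out the higher ones. So we may apply Lemmas \ref{lem:vanish} and \ref{lem:lift} to such modules.

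For $C$ supported in $\Lambda_t$, define $\mu_tC$ by the cofiber sequence
\begin{equation}
\label{eq:mutation}
\bigvee_{\nu(u)=t}F_u\wedge C(u)\longrightarrow C\longrightarrow\mu_tC .
\end{equation}
The first map is an equivalence at level $t$, and its source vanishes above level $t+D$. Hence $\mu_t$ is an exact functor from modules supported in $\Lambda_t$ to modules supported in $\Lambda_{t+1}$.

\begin{definition}
A module $C$ supported in $\Lambda_t$ is \emph{layered} if there is a sequence
\[
\cdots\to C^{n+1}\to C^n\to C^{n-1}\to\cdots
\]
of modules supported in $\Lambda_t$ such that $C^n=0$ for $n\gg0$, $C^n=C$ for $n\ll0$, and $C^n/C^{n+1}$ is pure of degree $n$ for every $n$.
\end{definition}

The direction of this filtration is opposite to that of a filtration by skeleta. Its existence is a strong condition, and the next proposition is the key to the splitting.

\begin{proposition}
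\label{prop:layered}
Assume that $D-1+g\leq N$. If $C$ is layered, then $\mu_tC$ is layered.
\end{proposition}

\begin{proof}
Let $Y_n=C^n/C^{n+1}$. For $Y_n$, the first term of \eqref{eq:mutation} is pure of degree $n$. So $\mu_tY_n$ has homology only in degrees $n$ and $n+1$. Moreover, $A=H_n(\mu_tY_n)$ is a quotient of $H_nY_n$. In particular, $A$ is supported in $\Lambda_t$, and it vanishes at level $t$.

Apply Lemma \ref{lem:lift} to $\Lambda_t$. We obtain a pure module $Y_n'$ of degree $n$ with homology $A$, and a map $Y_n\to Y_n'$ inducing the quotient map. Since $Y'_n$ vanishes at level $t$, it is supported in $\Lambda_{t+1}$, and this map factors through a map
\[
\mu_tY_n\longrightarrow Y_n' .
\]
The latter is an isomorphism on $H_n$. Its fiber $Y''_{n+1}$ is therefore pure of degree $n+1$.

Let $B^{n+1}$ be the fiber of the composite $\mu_tC^n\to\mu_tY_n\to Y_n'$. We have maps
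\[
B^{n+1}\longrightarrow\mu_tC^n\longrightarrow B^n
\]
whose cofibers are $Y_n'$ and $Y_n''$, respectively. Both are pure of degree $n$, hence so is $B^n/B^{n+1}$. Finally, all $B^n$ are supported in $\Lambda_{t+1}$, and we have $B^n=0$ for $n\gg0$ and $B^n=\mu_tC$ for $n\ll0$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $R$ satisfy \eqref{eq:gap}. Let $X$ be a finite metric space whose nonzero distances lie in $[1,D]$, where $D$ is an integer with
\[
D\leq N+1-g .
\]
Then, for all $a,b\in X$ and all $\ell\geq0$,
\[
R\wedge\calM^\ell(X;a,b)\simeq\bigvee_kY_k ,
\]
where $Y_k$ is a pure $R$-module of degree $k$ whose homology is $\MH^\ell_k(X;a,b)$ with coefficients in $\Bbbk$. If $\Bbbk$ is a field, then $R\wedge\calM^\ell(X;a,b)$ is a free $R$-module.
\end{theorem}

\begin{proof}
Put $C_0=R\wedge L_{(a,0)}$ and $C_{t+1}=\mu_tC_t$. The module $C_0$ is pure, so every $C_t$ is layered by Proposition \ref{prop:layered}.

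Let $v=(b,\ell)$ and $t=\nu(v)$. We have $F_u\otimes_\Lambda L^v=0$ when $\nu(u)<t$. Hence \eqref{eq:bar} and \eqref{eq:mutation} give
\[
R\wedge\calM^\ell(X;a,b)\simeq C_0\otimes_\Lambda L^v\simeq C_t\otimes_\Lambda L^v\simeq C_t(v).
\]
The last equivalence holds because $C_t$ vanishes below the level of $v$.

Evaluating the filtration of $C_t$ at $v$, we get $R$-modules $E^k$ with pure quotients $Y_k=E^k/E^{k+1}$. The module $\Sigma E^{k+1}$ has no homotopy in degrees $\leq k+1$. By Lemma \ref{lem:vanish} for a single object, the boundary map $Y_k\to\Sigma E^{k+1}$ is null. Thus the filtration splits.

If $\Bbbk$ is a field, a basis of $\pi_kY_k=H_kY_k$ defines a map from a free module to $Y_k$. It is an isomorphism on homology, hence an equivalence.
\end{proof}

By rescaling, Theorem \ref{thm:main} applies to any finite metric space in which the ratio of the largest to the smallest nonzero distance is at most $D$.

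\subsection{Moore spectra and Morava $K$-theories}

We keep the assumption that the nonzero distances of $X$ lie in $[1,D]$.

\begin{corollary}
\label{cor:moore}
If $D\leq2p-3$, then every $\calM^\ell(X;a,b)$ is $p$-locally stably equivalent to a wedge of Moore spectra. Consequently, two graphs of diameter at most $2p-3$ have the same $p$-local stable magnitude homotopy types if and only if they have the same $p$-local magnitude homology.
\end{corollary}

\begin{proof}
Let $R$ be the $p$-local sphere spectrum. By Serre's theorem, \eqref{eq:gap} holds with $\Bbbk=\Z_{(p)}$ and $N=2p-3$. A pure $R$-module is a Moore spectrum, and is determined by its homology.
\end{proof}

At the remaining primes, there is still a restriction which is uniform in $\ell$. We denote by $\xi_i,\tau_i$ the Milnor generators of the dual Steenrod algebra. For $p=2$, there are only the $\xi_i$, of degree $2^i-1$.

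\begin{corollary}
\label{cor:morava}
Let $n\geq1$ and $D<2p^n$. Then the following hold for every $\ell$.
\begin{itemize}
\item[$(1)$] $\widetilde{K(n)}_*(\calM^\ell(X))\cong K(n)_*\otimes\MH^\ell_*(X;\F_p)$.
\item[$(2)$] The coaction on $\MH^\ell_*(X;\F_p)$ has coefficients in the subalgebra generated by $\xi_1,\dots,\xi_n$ and, for odd $p$, $\tau_0,\dots,\tau_{n-1}$. In particular, $Q_i$ acts as zero for all $i\geq n$.
\end{itemize}
\end{corollary}

\begin{proof}
$(1)$ The spectrum $K(n)$ admits an associative ring structure \cite{Ang}, and hence so does its connective cover $k(n)$. We have $\pi_*k(n)=\F_p[v_n]$ with $|v_n|=2p^n-2$. Apply Theorem \ref{thm:main} with $N=2p^n-2$ and $g=0$, and invert $v_n$.

$(2)$ Mahowald-Ravenel-Shick \cite{MRS} construct an associative ring spectrum $y(n)$, the Thom spectrum of a loop map, with a ring map $y(n)\to H\F_p$ that identifies $H_*(y(n);\F_p)$ with the stated subalgebra. Thus $y(n)$ satisfies \eqref{eq:gap} with $\Bbbk=\F_p$ and $N=2p^n-2$. By Theorem \ref{thm:main}, every class $z$ in $\MH^\ell_*(X;\F_p)$ lifts to $\pi_*(y(n)\wedge\calM^\ell(X))$. The Hurewicz image of the lift lies in $H_*(y(n);\F_p)\otimes\MH^\ell_*(X;\F_p)$, and it is the coaction of $z$ up to conjugation. The subalgebra is invariant under conjugation.
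\end{proof}

\subsection{Desuspension}

We recall the following facts about the Goodwillie tower $\{T_j\}$ of the identity functor of pointed spaces \cite{Go2, Go3}. We have $T_1E=\Omega^\infty\Sigma^\infty E$. For $j\geq2$, there are natural fiber sequences
\[
T_jE\to T_{j-1}E\to\Omega^\infty\Sigma\mathbb D_jE,\qquad
\mathbb D_jE=(\partial_j\wedge E^{\wedge j})_{h\mathfrak S_j},
\]
where $\partial_j$ is a spectrum with an action of the symmetric group $\mathfrak S_j$. If $E$ is $(m-1)$-connected, $m\geq2$, then $E\to T_jE$ is $((j+1)(m-1)+1)$-connected.

\begin{lemma}
\label{lem:desusp}
Let $E$ and $W$ be simply connected finite complexes which are suspensions. Suppose that $E$ is $(m-1)$-connected, $m\geq2$, and $\dim W\leq p(m-1)+1$. If $W_{(p)}\seq E_{(p)}$, then $W_{(p)}\simeq E_{(p)}$.
\end{lemma}

\begin{proof}
Replace $E$ with $E_{(p)}$. Call a map $W\to T_jE$ good if its projection to $T_1E$ is adjoint to a $p$-local stable equivalence. By assumption, there is a good map for $j=1$.

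Let $\kappa$ be a primitive root modulo $p$, and let $f:E\to E$ be the map of degree $\kappa$ in the suspension coordinate. For $j<p$, the natural projection $\partial_j\wedge E^{\wedge j}\to\mathbb D_jE$ has a section. Hence $f$ induces multiplication by $\kappa^j$ on $\mathbb D_jE$.

Let $2\leq j<p$, and let $\varphi:W\to T_{j-1}E$ be good. Since $W$ is a suspension, we can form $\varphi'=(f_*\varphi)\cdot\varphi^{-\kappa^j}$ in the group $[W,T_{j-1}E]$. Its image in $[W,\Omega^\infty\Sigma\mathbb D_jE]$ is zero, so it lifts to $T_jE$. Its image in $[W,T_1E]$ is $\kappa-\kappa^j$ times that of $\varphi$. This integer is prime to $p$, so the lift is good.

We thus obtain a good map $W\to T_{p-1}E$, which lifts to $E$ by the bound on $\dim W$. The lift is an isomorphism on $p$-local homology.
\end{proof}

\begin{theorem}
\label{thm:unstable}
Suppose that the nonzero distances of $X$ lie in $[1,D]$, and let $p\geq3D/2$. For every $\ell>0$, the space $\calM^\ell(X;a,b)$ is either homotopy equivalent to a circle, or is simply connected and $p$-locally homotopy equivalent to a wedge of Moore spaces.
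\end{theorem}

\begin{proof}
If $\calM^\ell(X;a,b)$ is not a circle, it is a double suspension $\Sigma^2Y$. Let $Y_i$ be the components of $Y$. Then $\calM^\ell(X;a,b)$ is the wedge of some $2$-spheres and the $2$-connected space $E=\bigvee_i\Sigma^2Y_i$. Let $W$ be a wedge of Moore spaces with the homology of $E$. We have $D\leq2p-3$, so Corollary \ref{cor:moore} gives $W_{(p)}\seq E_{(p)}$.

Every cell of $\calM^\ell(X;a,b)$ other than the base point has dimension between $\ell/D$ and $\ell$. Therefore we can take $\dim W\leq\ell$, and $E$ is $(m-1)$-connected for $m=\max\{3,\lceil\ell/D\rceil\}$. Since
\[
\ell\leq Dm\leq\tfrac23pm\leq p(m-1),
\]
Lemma \ref{lem:desusp} applies.
\end{proof}

\section{Graphs of prescribed diameter}
\label{sec:sharp}

\subsection{Reducing the diameter}

\begin{lemma}
\label{lem:cap}
Let $H$ be a graph and $D\geq2$. There is a graph $G\supset H$ of diameter at most $D$ with the following property: if $x,y\in H$ and $d_H(x,y)\leq D$, then every geodesic of $G$ from $x$ to $y$ is contained in $H$.
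\end{lemma}

\begin{proof}
Write $D=2s+1$ or $D=2s+2$. Attach to each $x\in H$ a path of length $s$, and denote its other end by $x'$. Call a pair $\{x,y\}$ far if $d_H(x,y)>D$.
\begin{itemize}
\item If $D=2s+1$, join $x'$ to $y'$ for each far pair, and add one vertex adjacent to all the $x'$.
\item If $D=2s+2$, add a complete graph with vertices $z_x$ ($x\in H$) and $z_{xy}$ ($\{x,y\}$ far). Join $z_x$ to $x'$, and join $z_{xy}$ to $x'$ and $y'$.
\end{itemize}
In both cases, consider a path which leaves $H$ at $x$ and first returns at $y\neq x$. Its length is at least $D$, and is at least $D+1$ unless $\{x,y\}$ is far. This proves the assertion on geodesics.

Far pairs are joined by paths of length $D$, so any two vertices of $H$ are within distance $D$. Any two of the $x'$ are within distance $D+1-2s$. Hence two vertices on the attached paths, not both in $H$, are within distance $(2s-1)+(D+1-2s)=D$. The remaining vertices are within distance $s+1$ (odd case) or $s+2$ (even case) of every vertex.
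\end{proof}

\subsection{Realization}

The construction in \cite[Corollary 4.23]{TY} realizes the double suspension of an $n$-dimensional complex between two vertices at distance $n+2$. The next theorem shows that, for realization as a summand, it is enough to bound the range of dimensions of the cells.

\begin{theorem}
\label{thm:realize}
Let $n\geq D\geq2$, and let $Z$ be an $(n-D)$-connected finite complex of dimension at most $n$. Then there are a graph $G$ of diameter $D$ and vertices $a,b$ such that $\Sigma^2Z$ is a wedge summand of $\calM^{n+2}(G;a,b)$, up to homotopy.
\end{theorem}

\begin{proof}
As before, we may assume that $Z$ is a pure $n$-dimensional simplicial complex. Let $P$ be its face poset with $a=\hat0$ and $b=\hat1$ adjoined. Apply Lemma \ref{lem:cap} to the Hasse diagram of $P$. The resulting graph $G$ has diameter $D$.

Consider the chains $a=x_0<\dots<x_k=b$ in which every step raises the rank by at most $D$. By Lemma \ref{lem:cap}, they are sequences of length $n+2$ in $G$. Omitting an interior point gives another such chain, unless it creates a step of rank difference greater than $D$, in which case the length decreases. Conversely, if a point can be inserted without changing the length, then it lies on a monotone path in $P$, again by Lemma \ref{lem:cap}. So these chains form a wedge summand $M$ of $\calM^{n+2}(G;a,b)$.

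Let $K=\Delta(a,b)$ be the barycentric subdivision of $Z$. Let $K'\subset K$ be the subcomplex of chains which, with $a$ and $b$ adjoined, have a step of rank difference greater than $D$. It is nonempty since $n\geq D$. By Lemma \ref{lem:join}, $M\simeq\Sigma^2(K/K')$.

A chain in $K'$ omits at least $D$ of the ranks $1,\dots,n+1$. So $\dim K'\leq n-D$, and the inclusion $K'\to K$ is null-homotopic. Therefore $K/K'\simeq Z\vee\Sigma K'$.
\end{proof}

\begin{example}
\label{ex:two}
There is a graph of diameter $2$ on whose magnitude cohomology $Sq^2$ acts nontrivially.

Let $P_1,P_2$ be two copies of the above poset for $Z=\mathbb{RP}^2$. Identify the maximum of $P_1$ and the minimum of $P_2$ to a point $c$. To the Hasse diagram, add all edges between elements covered by $c$ and elements covering $c$. The geodesics between comparable elements of $P_i$ are still the monotone paths in $P_i$. However, $c$ does not lie on any geodesic from $P_1\smallsetminus\{c\}$ to $P_2\smallsetminus\{c\}$.

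Now apply Lemma \ref{lem:cap} with $D=2$. As in the proof above, the chains from the minimum of $P_1$ to the maximum of $P_2$ which pass through $c$, and have steps of rank difference at most $2$, form a wedge summand of $\calM^8$. By Lemma \ref{lem:join}, this summand is $\Sigma^2(K/K')\wedge\Sigma^2(K/K')$. It has $\Sigma^4(\mathbb{RP}^2\wedge\mathbb{RP}^2)$ as a retract, on which $Sq^2\neq0$ by the Cartan formula.
\end{example}

\subsection{Thresholds}

\begin{theorem}
\label{thm:threshold}
Let $p$ be a prime and $D\geq1$.
\begin{itemize}
\item[$(1)$] For $n\geq1$, the following are equivalent.
\begin{itemize}
\item[$(a)$] $D<2p^n$.
\item[$(b)$] $Q_n$ acts as zero on $\MH^\ell_*(G;\F_p)$ for all graphs $G$ of diameter $D$ and all $\ell$.
\item[$(c)$] The rank of $\widetilde{K(n)}_*(\calM^\ell(G))$ equals $\dim\MH^\ell_*(G;\F_p)$ for all graphs $G$ of diameter $D$ and all $\ell$.
\end{itemize}
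\item[$(2)$] Consider the statement that $\calM^\ell(G)$ is $p$-locally stably a wedge of Moore spectra for all graphs $G$ of diameter $D$ and all $\ell$. It is true if $D\leq2p-3$. It is false if $D\geq2p-1$, and also if $p=D=2$.
\end{itemize}
\end{theorem}

\begin{proof}
$(1)$ By Corollary \ref{cor:morava}, $(a)$ implies $(b)$ and $(c)$. Suppose $D\geq2p^n$. Let $B$ be the $2p^n$-skeleton of the standard cell structure on $B\Z/p$. The operation $Q_n$ maps $H^1(B;\F_p)$ nontrivially to $H^{2p^n}(B;\F_p)$. The complex $Z=\Sigma^{D-2p^n}B$ is connected and has dimension $D$. By Theorem \ref{thm:realize}, $(b)$ fails. Up to a unit, $Q_n$ is the first differential in the Atiyah-Hirzebruch spectral sequence for $K(n)$, so $(c)$ fails as well.

$(2)$ The positive assertion is Corollary \ref{cor:moore}. The operation $\mathcal P^1$ (or $Sq^2$) vanishes on a wedge of Moore spectra. If $D\geq2p-1$, then $Z=\Sigma^{D-2p+1}\mathbb{CP}^p$ is simply connected of dimension $D+1$, and this operation is nonzero on it. So Theorem \ref{thm:realize} gives a counterexample. The case $p=D=2$ is Example \ref{ex:two}.
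\end{proof}

Together with \S\ref{sec:poset}, this locates the diameter at which the homotopy type begins to separate graphs, up to an additive constant.

\begin{corollary}
Consider pairs of graphs of diameter at most $D$ with isomorphic integral magnitude homology in all bidegrees.
\begin{itemize}
\item[$(1)$] The least $D$ for which some such pair is separated by the $p$-local stable magnitude homotopy type satisfies $2p-2\leq D\leq2p+4$.
\item[$(2)$] For $n\geq1$, the least $D$ for which some such pair is separated by the groups $\widetilde{K(n)}_*(\calM^\ell)$ satisfies $2p^n\leq D\leq2p^n+4$.
\end{itemize}
\end{corollary}

\begin{proof}
The lower bounds follow from Corollaries \ref{cor:moore} and \ref{cor:morava}. The upper bound in $(1)$ is Example \ref{ex:CP}.

For $(2)$, apply Theorem \ref{thm:separate} to the skeleton $Z_1=B$ above and the wedge $Z_2$ of mod $p$ Moore spaces with the same homology. The rank of $K(n)_*Z_2$ is the total mod $p$ Betti number. The rank of $K(n)_*Z_1$ is smaller, because $Q_n\neq0$ on $Z_1$. By Theorem \ref{thm:separate} $(2)$, the ranks for the two graphs differ.
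\end{proof}

\begin{remark}
Two boundary questions are left open. For odd $p$, Theorem \ref{thm:threshold} $(2)$ does not decide the single value $D=2p-2$. Also, we do not know whether the unstable splitting of Theorem \ref{thm:unstable} holds throughout the range $D\leq2p-3$ of the stable one.
\end{remark}

\end{document}
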